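\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Optimal gentle and locally private estimation\\ of quantum states with fermionic probes}
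\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the estimation of a $d$-dimensional quantum state from $n$ copies, none of which may move by more than $\alpha$ in trace norm, whatever is observed. When the copies are measured one by one, the minimax risk in squared Frobenius norm over states of rank $r$ is known to be of order $rd^2/(n\alpha^2)$ for large $n$, up to a logarithm. This exceeds the rate of unconstrained single-copy measurements by a factor $d/\alpha^2$.

We show that gentleness does not require the factor $d$. Let every copy interact once with its own probe, and let the probes be read out jointly. The minimax risk is then of exact order $\min\{rd/(n\alpha^2),\sqrt{d/(n\alpha^2)},1\}$. This is also the minimax risk under quantum local differential privacy. It is attained by an explicit probe, which hides the state as one particle in a Fermi sea.

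The same probe serves all models. It gives a risk bound in terms of local metric entropy with no dependence on the dimension. For models of pure states we prove a lower bound that matches up to constants under a standard regularity condition. The gain over gentle measurements can be exponential: stabilizer states on $q$ qubits require $\Theta(q^2/\alpha^2)$ copies with gentle probes and $\Omega(2^q/\alpha^2)$ copies with gentle measurements, even adaptive ones.
\end{abstract}

\section{Introduction}

A quantum measurement returns a random outcome and changes the system it is applied to. Statistical theory has mostly dealt with the randomness. In \emph{quantum state tomography} one receives $n$ copies of an unknown state $\rho$ from a model $\cS$, chooses how to extract data from them, and computes an estimator $\hat\rho$. A class of admissible procedures is judged by its minimax risk
\begin{equation}\label{eq:risk}
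\inf_{\hat\rho}\ \sup_{\rho\in\cS}\ \EE_\rho\left[\norm{\hat\rho-\rho}_F^2\right],
\end{equation}
where the infimum covers both the quantum and the classical part of the procedure. For states of rank $r$ on $\CC^d$, fixed single-copy measurements give the rate $rd/n$ \cite{HHJWY,GKKT}, and joint measurements give $d/n$ \cite{OW}. These procedures destroy the copies.

\smallskip

\emph{Gentle} measurements limit the damage. They go back to Winter's lemma \cite{Winter}. Aaronson and Rothblum \cite{AR} defined them by requiring that the state move by at most $\alpha$ in trace norm for every outcome, and related them to differential privacy. Butucea, Johannes and Stein developed the statistical theory of \emph{local} gentleness, in which every copy is protected individually. They treated qubits \cite{BJS1}, state certification \cite{BJS2} and tomography \cite{BJS3}. In the last work they couple each copy to an ancilla of $d$ qubits and measure that ancilla. They obtain the rate $rd^2/(n\alpha^2)$ up to a factor $\log d$, and they prove that no product of gentle measurements does better for large $n$. Thus gentleness appears to cost a factor $d/\alpha^2$, which is exponential in the number of qubits.

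The constraint, however, concerns the copies. It does not require the ancillas to be measured separately. The corresponding notion of privacy is also standard: each user sends a \emph{quantum} message that reveals little about her state \cite{AR,HRF}. Aaronson and Rothblum asked how much can be achieved in this local model. Contraction inequalities, hypothesis testing and privacy--utility trade-offs for such channels have since been studied \cite{AK,NW,NBL,BNL}. For classical messages the local model is weak, being equivalent to statistical queries both for classical data \cite{KLNRS} and for quantum data \cite{AK}. To our knowledge, the minimax rates of tomography with quantum messages were not known.

\smallskip

We determine these rates. We call the ancilla a \emph{probe}, and require the copy to stay within $\alpha$ of its initial state conditionally on every event that could later be observed on the probes. \textbf{With a joint readout of the probes, the factor $d$ in the price of local gentleness and of local privacy disappears.} More precisely, we prove three results.
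\begin{itemize}
\item Over states of rank at most $r$, the minimax risk is of order
\[
\min\left\{\frac{rd}{n\alpha^2},\ \sqrt{\frac{d}{n\alpha^2}},\ 1\right\}
\]
for all $n$, $d$, $r$ and $\alpha\le1/4$ (Theorems~\ref{thm:rank} and~\ref{thm:lower}). The estimator is explicit and does not depend on $r$.
\item Every model can be estimated at the rate that Le Cam's entropy equation \cite{LeCam,Birge} gives for sample size $n\alpha^2$, with universal constants (Theorem~\ref{thm:model}). For models of pure states with regular local entropy this rate is optimal, even among adaptive protocols (Corollary~\ref{cor:lecam}).
\item Gentle probes can be exponentially more efficient than gentle measurements (Corollary~\ref{cor:stab}). In particular, quantum local differential privacy is not limited to statistical queries.
\end{itemize}

All upper bounds use the same probe. The label switch mechanism of \cite{BJS3} writes a noisy indicator of a basis vector into $d$ bits. It has to commit to one of $d+1$ bases, and this is where the factor $d$ is lost. We replace the bits by fermionic modes. The Pauli principle then gives privacy in all bases at once, and no basis has to be chosen.

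Several ingredients come from earlier work. The map that inserts a particle into a Fermi sea belongs to the family of Grassmann channels \cite{BJJ}. It is known from approximate randomization \cite{HLSW} that a channel can nearly erase every pure input without being close to a constant channel on entangled inputs. Our explicit readout is Keyl's highest weight measurement \cite{Keyl}, applied to a different representation of the unitary group. For general models we use the combination of a chain rule, a recovery map and the minimax theorem that was introduced for shadow tomography in \cite{JHL}; see also \cite{GPSTW}.

Our results have the following limits. The probes must be stored and measured jointly, so there is no conflict with the lower bound of \cite{BJS3}. The estimator for a general model is not constructive, and we claim no computational efficiency. For general models of mixed states we prove only the upper bound.

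Section~\ref{sec:fund} collects notation and standard facts. Section~\ref{sec:probes} defines gentle probes and relates them to privacy, and Section~\ref{sec:fermi} constructs the fermionic probe. Section~\ref{sec:upper} states the upper bounds. Section~\ref{sec:lower} proves the lower bounds and the separation. The remaining proofs are in the appendices.

\section{Fundamentals of quantum statistics}\label{sec:fund}

\subsection{Notation}

Hilbert spaces are finite-dimensional, $d\ge2$, and logarithms are natural. We write $\cS(\CC^d)$ for the set of states and $\cS_r(\CC^d)$ for the states of rank at most $r$. A model is a nonempty subset of $\cS(\CC^d)$. A channel is a completely positive trace preserving map, and an effect is an operator $E$ with $0\le E\le\Id$. The Schatten norms of orders $1$, $2$ and $\infty$ are $\norm{\cdot}_1$, $\norm{\cdot}_F$ and $\norm{\cdot}_{op}$, and $\norm{\cdot}_{Tr}=\frac12\norm{\cdot}_1$. The letters $c$ and $C$ denote positive universal constants, which may change from one statement to the next. Throughout, $0<\alpha\le1/4$.

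\subsection{Distances and information}

Two states are at Frobenius distance at most $\sqrt2$. For pure states, $\norm{\rho-\rho'}_F^2=2\norm{\rho-\rho'}_{Tr}^2$. The fidelity $F(\tau,\tau')=\|\sqrt\tau\sqrt{\tau'}\|_1$ does not decrease under channels. The Bures distance is given by
\[
b^2(\tau,\tau')=2-2F(\tau,\tau')=\min_{U\text{ unitary}}\big\|\sqrt\tau-\sqrt{\tau'}\,U\big\|_F^2 .
\]
The relative entropy $D(\tau\|\tau')=\Tr[\tau(\log\tau-\log\tau')]$ is additive on products and does not increase under channels. For invertible $\tau'$,
\begin{equation}\label{eq:chi}
D(\tau\|\tau')\le\log\Tr[\tau^2\tau'^{-1}]\le\Tr[(\tau-\tau')^2\tau'^{-1}].
\end{equation}
We write $I(A:B)$ and $I(A:C|B)$ for the quantum mutual information and its conditional version. If a system $Q$ is in state $\tau_X$ given a classical variable $X$, then $I(X:Q)$ is at most the Shannon entropy of $X$. It is also at most $\EE D(\tau_X\|\tau')$ for every fixed state $\tau'$. See \cite{Wilde} for these notions and the chain rule. We use one deeper result.

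\begin{theorem}[Fawzi and Renner \cite{FR}]\label{thm:FR}
For every state $\omega_{ABC}$ there is a channel $\mathcal T$ from $B$ to $AB$ such that
\[
F\big(\omega_{ABC},(\mathcal T\otimes\mathrm{id}_C)(\omega_{BC})\big)\ge e^{-I(A:C|B)/2}.
\]
\end{theorem}

\section{Gentle probes}\label{sec:probes}

\begin{definition}
A probe is a channel $\cG$ from $\CC^d$ to $\CC^d\otimes\cK$. Its message is $\cN(\rho)=\Tr_1[\cG(\rho)]$. For an effect $E$ on $\cK$ with $\Tr[E\cN(\rho)]>0$, the conditional state of the copy is
\[
\rho_{\cG\to E}=\frac{\Tr_2[(\Id\otimes E)\,\cG(\rho)]}{\Tr[E\,\cN(\rho)]}.
\]
The probe is $\alpha$-gentle if $\norm{\rho_{\cG\to E}-\rho}_{Tr}\le\alpha$ for all states $\rho$ and all such $E$. It is $\delta$-private if $\cN(\rho)\le e^\delta\cN(\rho')$ for all states $\rho,\rho'$.
\end{definition}

The second condition is quantum local differential privacy of the channel $\cN$ \cite{HRF}. A finite $\alpha$-gentle measurement $(M_\omega)$ in the sense of \cite{BJS3} defines the $\alpha$-gentle probe $\rho\mapsto\sum_\omega M_\omega\rho M_\omega^*\otimes\proj\omega$, whose message is classical. As in \cite{AR}, and unlike in \cite{BJS3}, the conditional state of a pure copy may be mixed.

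\begin{definition}
A locally $\alpha$-gentle protocol has $n$ rounds and a quantum memory. In round $i$ the statistician may apply a measurement with finitely many outcomes to the memory. The outcomes so far select an $\alpha$-gentle probe, which is applied to the $i$-th copy. The message is added to the memory and the copy is released. A final measurement of the memory gives $\hat\rho$.

The protocol has separate readout if every message is measured on arrival and only classical data are kept. We write $\cR_n(\cS,\alpha)$ for the minimax risk \eqref{eq:risk} over all locally $\alpha$-gentle protocols.
\end{definition}

A joint readout does not weaken the protection of a copy. Once the choice of its probe is fixed, all the other copies and all later operations amount to a measurement of its message. Conditionally on any observed event, the copy is therefore in a mixture of states of the form $\rho_{\cG\to E}$, and remains within $\alpha$ of $\rho$.

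Gentleness implies privacy for probes as it does for measurements. Appendix~\ref{app:gentle} adapts the argument of \cite{AR,BJS3}.

\begin{proposition}\label{prop:private}
An $\alpha$-gentle probe is $\delta$-private with $e^\delta=\big(\frac{1+2\alpha}{1-2\alpha}\big)^2$. In particular,
\begin{equation}\label{eq:delta}
e^\delta\le9\qquad\text{and}\qquad e^\delta-e^{-\delta}\le36\alpha .
\end{equation}
\end{proposition}

\section{The fermionic label switch}\label{sec:fermi}

\subsection{Construction of the probe}

Let $\cK=\Lambda(\CC^d)\cong(\CC^2)^{\otimes d}$ be the fermionic Fock space. It has an orthonormal basis $\ket S$ indexed by the subsets $S\subseteq\{1,\dots,d\}$. The creation operators act by
\[
a_k^*\ket S=(-1)^{\#\{j\in S\,:\,j<k\}}\ket{S\cup\{k\}}\quad\text{if }k\notin S,\qquad a_k^*\ket S=0\quad\text{if }k\in S.
\]
For a matrix $X$ put
\[
\Gamma(X)=\sum_{j,k}X_{jk}\,a_j^*a_k,\qquad Z(X)=2\Gamma(X)-\Tr[X]\,\Id .
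\]
An invertible matrix $g$ acts on $\cK$ through its exterior powers. This action $\Lambda(g)$ satisfies $\Lambda(e^X)=e^{\Gamma(X)}$ and $\Lambda(g)\Gamma(X)\Lambda(g)^{-1}=\Gamma(gXg^{-1})$.

Set $\theta=\alpha/2\le1/8$. The \emph{fermionic probe} and its message are
\begin{equation}\label{eq:probe}
\cG(\rho)=(1-\theta)\,\rho\otimes\frac{\Id}{2^d}+\theta\,\frac{\Id}{d}\otimes\frac{\Gamma(\rho)}{2^{d-1}},
\qquad
\tau_\rho:=\cN(\rho)=\frac{\Id+\theta Z(\rho)}{2^d}.
\end{equation}

\begin{lemma}\label{lem:probe}
The map \eqref{eq:probe} is an $\alpha$-gentle probe. It is $\delta$-private with $e^\delta=(1+\theta)/(1-\theta)$. For every unit vector $u$, the operator $\Gamma(\proj u)$ is a projection and
\begin{equation}\label{eq:mean}
\Tr[\tau_\rho\,\Gamma(\proj u)]=\tfrac12\big(1+\theta\bra u\rho\ket u\big).
\end{equation}
For all states $\rho,\rho'$,
\begin{equation}\label{eq:geom}
b^2(\tau_\rho,\tau_{\rho'})\ge\tfrac29\,\theta^2\norm{\rho-\rho'}_F^2,
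\qquad
D(\tau_\rho\|\tau_{\rho'})\le\tfrac87\,\theta^2\norm{\rho-\rho'}_F^2 .
\end{equation}
\end{lemma}

\begin{proof}
Define $K_S:\CC^d\to\cK$ by $K_S\ket k=a_k^*\ket S$. Then $\Gamma(\rho)=\sum_SK_S\rho K_S^*$ and $K_S^*K_S=\sum_{k\notin S}\proj k$. Hence $2^{1-d}\Gamma$ is a channel, and so is $\cG$.

Let $X$ be Hermitian with eigenvalues $x_k$. Up to unitary conjugation, $\Gamma(X)$ is diagonal with entries $\sum_{k\in S}x_k$. It follows that $0\le\Gamma(\rho)\le\Id$ for every state, and that $\Gamma(\proj u)$ is a projection. The eigenvalues of $Z(X)$ are the $2^d$ sums $\sum_k\pm x_k$. Averaging over the signs and polarizing gives, for Hermitian $X$ and $X'$,
\begin{equation}\label{eq:iso}
\Tr[Z(X)]=0,\qquad 2^{-d}\Tr[Z(X)Z(X')]=\Tr[XX'].
\end{equation}
This proves \eqref{eq:mean}. Moreover $(1-\theta)\Id\le2^d\tau_\rho\le(1+\theta)\Id$, which proves privacy.

Given a nonzero effect $E$, the conditional state is a mixture of $\rho$ and $\Id/d$. The weights are proportional to $(1-\theta)\Tr[E]$ and $2\theta\Tr[E\Gamma(\rho)]\le2\theta\Tr[E]$. The second weight is thus at most $2\theta/(1+\theta)\le\alpha$, which proves gentleness.

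By \eqref{eq:iso}, $\norm{\tau_\rho-\tau_{\rho'}}_F^2=2^{-d}\theta^2\norm{\rho-\rho'}_F^2$. Together with \eqref{eq:chi} and $\tau_{\rho'}\ge\frac78 2^{-d}\Id$, this gives the second inequality in \eqref{eq:geom}. For the first, apply
\[
\norm{AA^*-BB^*}_F\le(\norm A_{op}+\norm B_{op})\norm{A-B}_F
\]
to $A=\sqrt{\tau_\rho}$ and $B=\sqrt{\tau_{\rho'}}\,U$. It yields $\theta^2\norm{\rho-\rho'}_F^2\le4(1+\theta)b^2\le\frac92b^2$.
\end{proof}

\subsection{Relation to privacy for multinomial distributions}

Measure the occupation numbers of the message in any orthonormal basis $(e_k)$ of $\CC^d$. The outcome $\omega\in\{0,1\}^d$ has probability
\[
2^{-d}\sum_{k=1}^d\bra{e_k}\rho\ket{e_k}\,\big(1+\theta(2\omega_k-1)\big).
\]
This is the law obtained by measuring $\rho$ in that basis and privatizing the result by unary encoding \cite{EPK,DJW}. The bit of the true label equals $1$ with probability $(1+\theta)/2$, and the other bits are fair. The kernel of \cite{BJS3} is of the same type. The difference is that our message contains this experiment for every basis.

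For example, by \eqref{eq:mean} the fidelities of $\rho$ with $m\ge2$ pure states are affine functions of the means of $m$ projections on the message. Shadow tomography estimates $m$ such means to accuracy $\eta$, with constant success probability, from $O(\eta^{-2}\log^2m)$ copies \cite{JHL,GPSTW}. So $O(\alpha^{-2}\epsilon^{-2}\log^2m)$ messages give all the fidelities to accuracy $\epsilon$, and the $m$ states may be chosen after the copies have been released.

\subsection{Physical implementation}

The Kraus operators $K_S$ describe a procedure with a $d$-qubit message. With probability $1-\theta$, leave the copy alone and fill the message with random bits. Otherwise draw $S$ uniformly and measure the copy with the projection $\sum_{k\in S}\proj k$. If it accepts, replace $S$ by its complement. Move the copy into the message by the partial isometry $K_S$, and leave a maximally mixed state in its place. In both cases discard the coin and $S$. No readout of the message can raise the probability of the second case above $\alpha$.

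The signs in $K_S$ are essential. Without them, $\Gamma(\rho)$ would have an eigenvalue of order $d$ when $\rho$ is the uniform superposition. The probe would then be $\alpha$-gentle only for $\theta$ of order $\alpha/d$.

\section{Gentle estimation of quantum states}\label{sec:upper}

In this section the probe \eqref{eq:probe} is applied to every copy, so the statistician holds $\tau_\rho^{\otimes n}$.

\subsection{An explicit estimator for states of any rank}

Consider the representation $T(g)=\Lambda(g)^{\otimes n}$. Decompose $\cK^{\otimes n}=\bigoplus_\iota V_\iota$ into orthogonal irreducible subspaces. Let $v_\iota\in V_\iota$ be a unit highest weight vector, with weight $\lambda^\iota$. Its entries are occupation numbers summed over the $n$ messages, so $n\ge\lambda_1^\iota\ge\dots\ge\lambda_d^\iota\ge0$. By Schur's lemma,
\begin{equation}\label{eq:keyl}
M(\iota,dU)=\dim(V_\iota)\;T(U)\proj{v_\iota}T(U)^*\,dU
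\end{equation}
is a measurement, where $dU$ is the Haar probability measure on $U(d)$. From its outcome form
\[
Y=U\diag(\lambda^\iota)U^*,\qquad\bar\rho_n=\frac1\theta\Big(\frac{2Y}{n}-\Id\Big).
\]
As in \cite{GKKT,BJS3}, let $\hat\rho_n$ be the Frobenius projection of $\bar\rho_n$ onto $\cS(\CC^d)$. The next result is proved in Appendix~\ref{app:rank}.

\begin{theorem}\label{thm:rank}
For every state $\rho$ and every $x>0$, with probability at least $1-2e^{-x}$,
\begin{equation}\label{eq:op}
\norm{\bar\rho_n-\rho}_{op}\le\frac{8}{\alpha}\left(\frac dn+\sqrt{\frac{5d+x}{n}}\right).
\end{equation}
Moreover, for every $1\le r\le d$,
\[
\sup_{\rho\in\cS_r(\CC^d)}\EE_\rho\left[\norm{\hat\rho_n-\rho}_F^2\right]\le C\min\left\{\frac{rd}{n\alpha^2},\ \sqrt{\frac d{n\alpha^2}},\ 1\right\}.
\]
\end{theorem}

\subsection{Arbitrary models}

Theorem~\ref{thm:rank} is informative only for $n\alpha^2\ge d$. A model of low complexity can be estimated from far fewer copies if the readout is adapted to it.

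\begin{definition}
For a model $\cS$ and $t>0$, let $e^{H(t)}$ be the largest size of a subset of $\cS$ whose pairwise Frobenius distances all lie in $(t,4t]$. Put
\[
\bar H(\epsilon)=\max\Big\{1,\ \sup_{t\ge\epsilon}H(t)\Big\},\qquad
N(\epsilon)=\sup_{t\ge\epsilon}\frac{\max\{1,H(t)\}}{t^2}.
\]
\end{definition}

The function $H$ is the local metric entropy of the model, and $\bar H$ is its dimension in the sense of Le Cam.

\begin{theorem}\label{thm:model}
Let $\cS$ be any model and $\epsilon>0$. If
\begin{equation}\label{eq:suff}
n\alpha^2\ge C\sum_{j\ge0}N(2^j\epsilon),
\end{equation}
then some measurement of $\tau_\rho^{\otimes n}$ gives an estimator with $\sup_{\rho\in\cS}\EE_\rho\norm{\hat\rho-\rho}_F^2\le C\epsilon^2$.
\end{theorem}

The proof is in Appendix~\ref{app:model}. Since $N(2^j\epsilon)\le4^{-j}\bar H(\epsilon)/\epsilon^2$, the sum in \eqref{eq:suff} is at most $\frac43\bar H(\epsilon)/\epsilon^2$.

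As an example, the pure states $\sum_k\gamma_k\ket k$ with $\sum_kk^{2\beta}|\gamma_k|^2\le L$ form a Lipschitz image of part of a Sobolev ellipsoid. Hence $\bar H(\epsilon)=O(\epsilon^{-1/\beta})$ for $\epsilon\le1$, and the risk is $O\big((n\alpha^2)^{-2\beta/(2\beta+1)}\big)$, uniformly in $d$. This is the exponent of unconstrained estimation \cite{BGN}. For classical Sobolev densities, local privacy lowers the exponent to $2\beta/(2\beta+2)$ \cite{DJW}.

\section{Lower bounds for gentle estimation}\label{sec:lower}

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(i)] For all $n\ge1$ and $1\le r\le d$,
\[
\cR_n(\cS_r(\CC^d),\alpha)\ge c\min\left\{\frac{rd}{n\alpha^2},\ \sqrt{\frac d{n\alpha^2}},\ 1\right\}.
\]
\item[(ii)] Let $\cS$ be any model of pure states and $t>0$. If $n\alpha^2\le cH(t)/t^2$, then $\cR_n(\cS,\alpha)\ge t^2/16$.
\end{enumerate}
\end{theorem}

\begin{remark}
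The proofs in this section use gentleness only through privacy and \eqref{eq:delta}. Let $0<\delta\le1$ and $\alpha=\delta/4$. Then \eqref{eq:delta} holds, and the probe \eqref{eq:probe} is $\delta$-private. All our upper and lower bounds therefore hold for locally $\delta$-private protocols, with $\delta$ in place of $\alpha$ and other universal constants.
\end{remark}

\subsection{General scheme}

A two-point inequality suffices. It is a quantum form of the contraction inequality of \cite{DJW}; see \cite{AK,NW,BJS1} for related bounds. Write $P_\rho$ for the law of the final outcome of a protocol.

\begin{lemma}\label{lem:dpi}
For every locally $\alpha$-gentle protocol and all states $\rho,\rho'$,
\[
D(P_\rho\|P_{\rho'})\le36^2\,n\alpha^2\norm{\rho-\rho'}_{Tr}^2 .
\]
\end{lemma}

\begin{proof}
Consider one probe. By privacy all its messages have the same support, to which we restrict. Write $\rho-\rho'=\Delta(\rho_+-\rho_-)$ with states $\rho_\pm$ and $\Delta=\norm{\rho-\rho'}_{Tr}$, and put $\tau'=\cN(\rho')$. Both $\cN(\rho_\pm)$ lie between $e^{-\delta}\tau'$ and $e^\delta\tau'$. So $A=\tau'^{-1/2}\cN(\rho-\rho')\tau'^{-1/2}$ has operator norm at most $36\alpha\Delta$. By \eqref{eq:chi},
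\[
D(\cN(\rho)\|\cN(\rho'))\le\Tr[\tau'A^2]\le(36\alpha\Delta)^2 .
\]
Now compare the states of the memory under $\rho$ and $\rho'$, keeping the past outcomes in a classical register. A measurement does not increase their relative entropy. Adding a message increases it by the average of $D(\cN(\rho)\|\cN(\rho'))$ over the choice of the probe under $\rho$. Summing over the $n$ rounds gives the claim.
\end{proof}

\subsection{Construction of hypothesis states}

\subsubsection{States of rank at most $r$}

We prove Theorem~\ref{thm:lower}(i) by Assouad's method. Let $1\le s\le\min\{r,d/2\}$ be an integer, and put
\[
m=d-s,\qquad h^2=\min\Big\{\frac1m,\ \frac{s^2}{8\cdot36^2\,n\alpha^2}\Big\}.
\]
For $\nu\in\{-1,1\}^{m\times s}$ define
\[
\ket{\psi_{\nu,l}}=\frac{\ket l+h\sum_{k=1}^m\nu_{kl}\ket{s+k}}{\sqrt{1+mh^2}},
\qquad
\rho_\nu=\frac1s\sum_{l=1}^s\proj{\psi_{\nu,l}}\in\cS_r(\CC^d).
\]
The entry $(s+k,l)$ of $\rho_\nu$ has sign $\nu_{kl}$ and modulus at least $h/(2s)$. Flipping $\nu_{kl}$ changes only $\psi_{\nu,l}$, by a vector of norm at most $2h$. So it moves $\rho_\nu$ by at most $2h/s$ in trace norm. By Lemma~\ref{lem:dpi} and Pinsker's inequality, the two outcome laws are within $1/2$ in total variation.

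Let $\nu$ be uniform, and guess $\nu_{kl}$ by the sign of the real part of the corresponding entry of $\hat\rho$. Each guess is wrong with probability at least $1/4$. Therefore
\[
\EE\norm{\hat\rho-\rho_\nu}_F^2\ge\frac{ms}{4}\Big(\frac h{2s}\Big)^2\ge c\min\Big\{\frac1s,\ \frac sx\Big\},\qquad x=\frac{n\alpha^2}{d}.
\]
Choose $s=\min\{r,\lfloor d/2\rfloor,\lceil\sqrt x\,\rceil\}$. Then $1/s\ge\frac12\min\{1,x^{-1/2}\}$ and $s\ge\min\{r/3,\sqrt x\}$, which proves (i).

\subsubsection{Models of pure states}

For (ii), take $M=e^{H(t)}$ states of $\cS$ with pairwise distances in $(t,4t]$. The hypothesis forces $M\ge2$. The states are pure, so their squared trace distances are at most $8t^2$. If $c\le(128\cdot36^2)^{-1}$, Lemma~\ref{lem:dpi} bounds the pairwise divergences of the outcome laws by $\frac1{16}\log M$. Every rule for identifying the state then has average error probability at least $1/4$. This follows from Fano's inequality for $M\ge3$ and from Pinsker's inequality for $M=2$. Rounding $\hat\rho$ to the nearest of the $M$ states fails only if $\norm{\hat\rho-\rho}_F\ge t/2$. Hence the risk is at least $t^2/16$, and Theorem~\ref{thm:lower} is proved.

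\begin{corollary}\label{cor:lecam}
Let $\epsilon_n=\inf\{\epsilon>0:\bar H(\epsilon)\le n\alpha^2\epsilon^2\}$. Every model satisfies $\cR_n(\cS,\alpha)\le C\epsilon_n^2$. If $\cS$ consists of pure states and $H(t)\ge\gamma\bar H(t)$ for some $\gamma\in(0,1]$ and all $t<\epsilon_n$, then also $\cR_n(\cS,\alpha)\ge c\gamma\epsilon_n^2$.
\end{corollary}

\begin{proof}
For $\epsilon\ge2\epsilon_n$ we have $\bar H(\epsilon)\le4n\alpha^2\epsilon_n^2$. So \eqref{eq:suff} holds when $\epsilon$ is a large universal multiple of $\epsilon_n$. For $t<\epsilon_n$, monotonicity of $\bar H$ gives $\bar H(t)\ge n\alpha^2\epsilon_n^2$. So Theorem~\ref{thm:lower}(ii), with its constant $c<1$, applies to $t^2=c\gamma\epsilon_n^2$.
\end{proof}

Little is lost without regularity. Let $\cS$ be any model of pure states and $\epsilon\le1$, and put $N_0=\sup_{t\ge\epsilon}H(t)/t^2$. A risk below $\epsilon^2/16$ requires $n\alpha^2\ge cN_0$. Since $H$ vanishes beyond $\sqrt2$, condition \eqref{eq:suff} shows that $n\alpha^2\ge C(N_0+\epsilon^{-2})\log(2/\epsilon)$ suffices for a risk of $C\epsilon^2$.

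\subsection{Lower bounds for separate readout}

A finite set of pure states is a $2$-design if a uniformly chosen element $\rho$ has the same first two moments as a Haar random pure state. In that case $\EE\rho=\Id/d$, and $\EE(\Tr[A\rho])^2=\Tr[A^2]/(d(d+1))$ for traceless Hermitian $A$. The following variance argument is familiar from quantum statistical queries \cite{AHS}.

\begin{proposition}\label{prop:separate}
Let $\cS$ be a $2$-design and $n\alpha^2\le cd$. Every locally $\alpha$-gentle protocol with separate readout has maximal risk at least $1/4$ on $\cS$.
\end{proposition}

\begin{proof}
Given the past, a round is a $\delta$-private measurement of one copy. Write its nonzero effects as $p_\omega(\Id+A_\omega)$ with $\Tr[A_\omega]=0$, so that $p$ is the outcome law under $\Id/d$. By \eqref{eq:delta}, $\norm{A_\omega}_{op}\le36\alpha$ and $\Id+A_\omega\ge\Id/9$. By \eqref{eq:chi}, the divergence of $p$ from the outcome law under $\rho$ is at most $9\sum_\omega p_\omega(\Tr[A_\omega\rho])^2$. Its average over $\rho\in\cS$ is at most $9(36\alpha)^2/d$.

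In the chain rule for $D(P_{\Id/d}\|P_\rho)$, the law of the past does not depend on $\rho$. So the average of this divergence is at most $9\cdot36^2n\alpha^2/d$, which is at most $1/32$ for small $c$. The average total variation distance is then at most $1/8$.

By projection we may assume that $\hat\rho$ is a state, so that the loss lies in $[0,2]$. An estimator independent of $\rho$ has average loss at least $1-1/d\ge1/2$. The true average loss is therefore at least $1/2-2/8$.
\end{proof}

\begin{corollary}\label{cor:stab}
Let $\cS$ be the set of stabilizer states on $q$ qubits. The least number of copies for which a locally $\alpha$-gentle protocol has maximal risk at most $1/100$ is $\Theta(q^2/\alpha^2)$. With separate readout it is $\Omega(2^q/\alpha^2)$.
\end{corollary}

\begin{proof}
There are $e^{\Theta(q^2)}$ stabilizer states, and distinct ones have squared overlap at most $1/2$ \cite{AG}. Their Frobenius distances thus lie in $[1,\sqrt2]$, so $H(t)\le H(1/2)=\log|\cS|$ for all $t$. Apply Theorem~\ref{thm:model} with a small constant $\epsilon$, and Theorem~\ref{thm:lower}(ii) with $t=1/2$. The stabilizer states form a $2$-design \cite{KG}, so Proposition~\ref{prop:separate} gives the last claim.
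\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:private}}\label{app:gentle}

Fix an effect $E$ on $\cK$. There is an effect $E'$ on $\CC^d$ with $\Tr[E\cN(\rho)]=\Tr[E'\rho]$ for all $\rho$. Let $p_1\ge p_2$ be its extreme eigenvalues, with orthogonal pure eigenstates $\rho_1,\rho_2$. It suffices to show $p_1\le e^\delta p_2$, and we may assume $p_1>0$. Put
\[
\mu=\tfrac12-\alpha,\qquad\rho=\mu\rho_1+(1-\mu)\rho_2,\qquad w=\frac{\mu p_1}{\mu p_1+(1-\mu)p_2}.
\]
By linearity, $\rho_{\cG\to E}$ is the mixture of the conditional states of $\rho_1$ and $\rho_2$ with weights $w$ and $1-w$. By gentleness it is within $\alpha$ of $w\rho_1+(1-w)\rho_2$, and also within $\alpha$ of $\rho$. Hence $w\le\mu+2\alpha=\frac12+\alpha$, and
\[
\frac{p_1}{p_2}=\frac{w}{1-w}\cdot\frac{1-\mu}{\mu}\le\Big(\frac{1+2\alpha}{1-2\alpha}\Big)^2=e^\delta .
\]
For $\alpha\le1/4$ we get $e^\delta\le9$ and $e^\delta-e^{-\delta}=16\alpha(1+4\alpha^2)/(1-4\alpha^2)^2\le36\alpha$. \qed

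\section{Proof of Theorem~\ref{thm:rank}}\label{app:rank}

Fix a positive definite matrix $g$. For unitary $U$ write $gU=QR$, where $Q=Q(U)$ is unitary and $R=R(U)$ is upper triangular with positive diagonal. We use Harish-Chandra's change of variables formula \cite[Chapter~I, Lemma~5.19]{Helgason}: for continuous $f$ on $U(d)$,
\begin{equation}\label{eq:jac}
\int f(Q(U))\,J(U)\,dU=\int f(U)\,dU,\qquad J(U)=\prod_{j<k}\Big(\frac{R_{kk}}{R_{jj}}\Big)^2 .
\end{equation}

\begin{lemma}\label{lem:mgf}
Let $u$ be a unit vector and $q_u=\frac12(1+\theta\bra u\rho\ket u)$. For all real $t$,
\[
\EE_\rho\exp\big(t(\bra uY\ket u-nq_u)\big)\le\exp\big(nt^2/4+d|t|\big).
\]
\end{lemma}

\begin{proof}
Take $g=\exp(-\frac t2\proj u)$. Fix $\iota$ and $U$, and write $v=v_\iota$, $\lambda=\lambda^\iota$ and $\lambda_{d+1}=0$. Put $w=U^*u$ and $p_k=\sum_{j\le k}|w_j|^2$. The leading principal minors of $R^*R=\Id+(e^{-t}-1)\proj w$ are
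\[
\Delta_k=\prod_{j\le k}R_{jj}^2=1-p_k+p_ke^{-t}\le\exp(-tp_k+t^2/8),
\]
where the inequality is Hoeffding's lemma. Since $v$ is a highest weight vector, $T(g)T(U)v=z\,T(Q)v$ with $z=\prod_jR_{jj}^{\lambda_j}$. We have $\sum_k(\lambda_k-\lambda_{k+1})p_k=\bra uY\ket u$ and $\sum_k(\lambda_k-\lambda_{k+1})=\lambda_1\le n$. Hence
\[
z^2=\prod_{k=1}^d\Delta_k^{\lambda_k-\lambda_{k+1}}\le\exp\big(-t\bra uY\ket u+nt^2/8\big).
\]
This gives the operator inequality
\begin{equation}\label{eq:pointwise}
e^{t\bra uY\ket u}\;T(U)\proj vT(U)^*\le e^{nt^2/8}\;T(g^{-1})\,T(Q)\proj vT(Q)^*\,T(g^{-1}).
\end{equation}

The minors move monotonically from $\Delta_0=1$ to $\Delta_d=e^{-t}$, so $\sum_j|\log R_{jj}^2|=|t|$. As $\log J(U)=\sum_j(2j-d-1)\log R_{jj}^2$, it follows that $1\le e^{d|t|}J(U)$. Insert this factor on the right of \eqref{eq:pointwise}, multiply by $\dim V_\iota$, integrate over $U$ and sum over $\iota$. By \eqref{eq:jac} and the completeness of \eqref{eq:keyl},
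\[
\sum_\iota\int e^{t\bra uY\ket u}\,M(\iota,dU)\le e^{nt^2/8+d|t|}\,T(g^{-2})=e^{nt^2/8+d|t|}\,\big(e^{t\Gamma(\proj u)}\big)^{\otimes n}.
\]
Take the expectation in $\tau_\rho^{\otimes n}$. By Lemma~\ref{lem:probe}, each tensor factor contributes $1-q_u+q_ue^t\le\exp(tq_u+t^2/8)$.
\end{proof}

By Chernoff's bound, $\PP_\rho(|\bra uY\ket u-nq_u|\ge d+y)\le2e^{-y^2/n}$ for $y>0$. Moreover,
\[
\bra u(\bar\rho_n-\rho)\ket u=\frac{4}{n\alpha}\big(\bra uY\ket u-nq_u\big).
\]
The unit sphere of $\CC^d$ has a $1/4$-net with at most $9^{2d}\le e^{5d}$ points. The operator norm of a Hermitian matrix is at most twice the largest modulus of its quadratic form on this net. A union bound with $y^2=n(5d+x)$ proves \eqref{eq:op}.

If $n\alpha^2\le d$, the risk bound holds because the loss is at most $2$. Otherwise $n\ge d$, and integrating \eqref{eq:op} gives $\EE\eta^2\le Cd/(n\alpha^2)$ for $\eta=\norm{\bar\rho_n-\rho}_{op}$. Let $X=\hat\rho_n-\rho$. Since $\hat\rho_n$ is the projection of $\bar\rho_n$ onto a convex set containing $\rho$,
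\[
\norm X_F^2\le\Tr[(\bar\rho_n-\rho)X]\le\eta\norm X_1 .
\]
The matrix $X$ is traceless. Its quadratic form is nonnegative on the kernel of $\rho$, so it has at most $r$ negative eigenvalues. Therefore $\norm X_1\le\min\{2\sqrt r\norm X_F,2\}$, and $\norm X_F^2\le\min\{4r\eta^2,2\eta\}$. Taking expectations completes the proof. \qed

\section{Proof of Theorem~\ref{thm:model}}\label{app:model}

We first treat a finitely supported prior. Let $X$ have law $(p_x)$, and let $\rho_x\in\cS$. Write
\[
\bar\rho=\EE\rho_X,\qquad v=\EE\norm{\rho_X-\bar\rho}_F^2\le1 .
\]
Given $X$, the messages $Q_1,\dots,Q_m$ are in the state $\tau_{\rho_X}^{\otimes m}$. Put $\chi_m=I(X:Q_1\cdots Q_m)$. The first lemma shows that the variance can be reduced whenever the information per message is small compared with $\theta^2v$.

\begin{lemma}\label{lem:variance}
There is a finite measurement of $Q_1,\dots,Q_m$ for which the mean squared Frobenius error $v'$ of the posterior mean satisfies
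\[
v'\le\sqrt{\frac{20\,v\,\chi_m}{m\theta^2}} .
\]
\end{lemma}

\begin{proof}
By the chain rule, some $k\le m$ satisfies $I:=I(X:Q_k|Q_1\cdots Q_{k-1})\le\chi_m/m$. Apply Theorem~\ref{thm:FR} with $A=X$, $B=Q_1\cdots Q_{k-1}$ and $C=Q_k$. Our measurement applies $\mathcal T$ to $B$ and reads the register $A$ in its classical basis. Let $(p'_y)$ be the law of the outcome, and let $\hat\rho_y$ be the posterior mean of $\rho_X$ given the outcome $y$. If $p'_y=0$, put $\hat\rho_y=\rho_y$.

Since $\rho\mapsto\tau_\rho$ is affine, the state of $Q_k$ given $y$ is $\tau_{\hat\rho_y}$. Discarding $B$ and reading $A$ cannot decrease the fidelity, so
\[
\sum_y\sqrt{p_yp'_y}\;F(\tau_{\rho_y},\tau_{\hat\rho_y})\ge e^{-I/2}\ge1-\frac I2 .
\]
In terms of the Bures distance, this gives
\begin{equation}\label{eq:hell}
\sum_y\Big[\big(\sqrt{p_y}-\sqrt{p'_y}\big)^2+\sqrt{p_yp'_y}\;b^2(\tau_{\rho_y},\tau_{\hat\rho_y})\Big]\le I .
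\end{equation}

Define $\xi_y=\sqrt{p_y}\,(\rho_y-\bar\rho)$ and $\xi'_y=\sqrt{p'_y}\,(\hat\rho_y-\bar\rho)$. By the triangle inequality and \eqref{eq:geom},
\begin{align*}
\norm{\xi_y-\xi'_y}_F
&\le\sqrt2\,\big|\sqrt{p_y}-\sqrt{p'_y}\big|+\min\big\{\sqrt{p_y},\sqrt{p'_y}\big\}\norm{\rho_y-\hat\rho_y}_F\\
&\le\sqrt2\,\big|\sqrt{p_y}-\sqrt{p'_y}\big|+\frac{3}{\sqrt2\,\theta}\,(p_yp'_y)^{1/4}\,b(\tau_{\rho_y},\tau_{\hat\rho_y}).
\end{align*}
Regard $\xi$ and $\xi'$ as vectors, with $\norm\xi^2=\sum_y\norm{\xi_y}_F^2$. The Cauchy--Schwarz inequality and \eqref{eq:hell} give
\[
\norm{\xi-\xi'}^2\le\Big(2+\frac{9}{2\theta^2}\Big)I\le\frac{5I}{\theta^2}.
\]
Now $\norm\xi^2=v$, and $\norm{\xi'}^2=v-v'$ by the decomposition of variance. Therefore
\[
v'=(\norm\xi+\norm{\xi'})(\norm\xi-\norm{\xi'})\le2\sqrt v\,\sqrt{5I}/\theta .\qedhere
\]
\end{proof}

The second lemma is a localized form of the covering bound of Yang and Barron \cite{YB}.

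\begin{lemma}\label{lem:info}
For every $t>0$,
\[
\chi_m\le N(t)\,(t^2+3v)+5m\theta^2t^2 .
\]
\end{lemma}

\begin{proof}
A subset of $\cS$ of diameter at most $4s$ splits into at most $e^{H(s)}$ parts of diameter at most $2s$. To see this, take a maximal subset with pairwise distances larger than $s$, and assign each point to a nearest member.

For each $x$ let $j(x)$ be the least integer $j\ge0$ with $\norm{\rho_x-\bar\rho}_F\le2^jt$. The states with $j(x)=j$ form a set of diameter at most $2^{j+1}t$. Splitting it $j$ times gives at most $e^{L_j}$ cells of diameter at most $2t$, where
\[
L_j=\sum_{i=0}^{j-1}\max\{1,H(2^it)\},\qquad j\le L_j\le\tfrac13\,4^jt^2N(t).
\]
Give each of these cells the weight $2^{-j-1}e^{-L_j}$. The weights sum to at most one. So the Shannon entropy of the cell $W$ containing $X$ is at most $\log2+2\,\EE L_{j(X)}$.

We have $L_0=0$, and $4^{j(x)}t^2\le4\norm{\rho_x-\bar\rho}_F^2$ when $j(x)\ge1$. Also $N(t)t^2\ge1$. Hence
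\[
I(W:Q_1\cdots Q_m)\le\log2+\tfrac83N(t)\,v\le N(t)(t^2+3v).
\]
Within each cell, compare the messages with those of one fixed member. By \eqref{eq:geom},
\[
I(X:Q_1\cdots Q_m|W)\le m\cdot\tfrac87\theta^2\cdot4t^2\le5m\theta^2t^2 .
\]
Since $W$ is a function of $X$, the two informations add up to $\chi_m$.
\end{proof}

We now iterate. Put $\kappa=3600$. Suppose that some messages have been measured, and that the posterior variance $v$, which is now random, satisfies $\EE v\le\kappa t^2$. Take $m=\lceil\kappa N(t)/\theta^2\rceil$ new messages, and apply both lemmas to the current posterior. Lemma~\ref{lem:info} gives
\[
\frac{\EE\chi_m}{m\theta^2}\le\frac{1+3\kappa}{\kappa}\,t^2+5t^2\le9t^2 .
\]
By Lemma~\ref{lem:variance} and the Cauchy--Schwarz inequality, the new expected posterior variance is at most
\[
\sqrt{20\cdot\kappa t^2\cdot9t^2}\le\kappa\,(t/2)^2 .
\]

If $\kappa\epsilon^2\ge1$, the prior mean already has Bayes risk at most $\kappa\epsilon^2$. Otherwise let $j_0$ be the least integer with $\kappa4^{j_0}\epsilon^2\ge1$, and perform the step above for $t=2^j\epsilon$ with $j=j_0,\dots,0$. The resulting Bayes risk is again at most $\kappa\epsilon^2$. All these $t$ are at most $1$, so $N(t)\ge1$ and rounding up at most doubles $m$. The number of messages used is at most
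\[
\frac{8\kappa}{\alpha^2}\sum_{j\ge0}N(2^j\epsilon).
\]
This is at most $n$ under \eqref{eq:suff} with $C\ge8\kappa$.

It remains to remove the prior. Fix a finite $\epsilon$-net of $\cS(\CC^d)$ and round the estimator to it. For every finitely supported prior on $\cS$, we obtain a measurement on $\cK^{\otimes n}$ with outcomes in this net and Bayes risk at most $2(\kappa+1)\epsilon^2$. The measurements with outcomes in the net form a compact convex set. The Bayes risk is continuous and affine in the measurement, and affine in the prior. By the minimax theorem \cite{Sion}, one measurement has risk at most $2(\kappa+1)\epsilon^2$ at every $\rho\in\cS$. \qed

\end{document}
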